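\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Amp}{\mathfrak{A}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\sumx}{\sideset{}{^\star}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The first moment of $L\left(\frac12,\mathrm{Sym}^2f\otimes g\right)$ and hybrid subconvexity}
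\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke cusp form of weight $k$ and level one. We evaluate the harmonic average of $\lambda_g(\ell)L(\frac12,\Sym^2f\otimes g)$ over the newforms $g$ of prime level $P$ and fixed weight $2\kappa\ge4$, with error $O((\ell k^2)^{1+\eps}/P)$. This extends the range of the Lindel\"of on average bound from $k\le P^{4/13}$ to $k\le P^{1/2}$, and neither the exponent of $k$ nor that of $P$ can be improved on its own. For almost all $P$ the range extends to $k\le P^{3/4-\delta}$. We also prove bounds for individual central values, which are subconvex for $P^{1/18+\delta}<k<P^{5/4-\delta}$ and which allow $g$ to have weight two or to be a Maass form.
\end{abstract}
\maketitle

\section{Introduction}

When the central values in a family of $L$-functions are non-negative, a bound for their first moment gives a bound for each of them. The quality of the result depends on how large the conductor may be, compared with the size of the family, before control of the moment is lost. We study this question for $L(\frac12,\Sym^2f\otimes g)$, where $f$ has weight $k$ and level one, and $g$ runs through the newforms of prime level $P$ and fixed weight. These values are of interest through their connection with quantum unique ergodicity. The family has about $P$ members, the conductor is about $k^4P^3$, and the convexity bound is $(kP^{3/4})^{1+\eps}$.

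For a fixed form on $\GL(3)$, Khan \cite{Khan} obtained a conditional subconvexity bound from an amplified first moment. Holowinsky, Munshi and Qi \cite{HMQ} let $k$ grow with $P$. They proved the Lindel\"of on average bound for $k\le P^{4/13}$, and subconvexity for $P^{13/64+\delta}<k<P^{3/8-\delta}$. Leung \cite{Leung} used a delta method, which gives no moment bound of Lindel\"of strength, to obtain subconvexity for $P^{1/4+\delta}<k<P^{21/17-\delta}$. Hou \cite{Hou} studied the analogous moment when the level of $f$ varies.

In this paper we transform the moment into an explicit series in the coefficients of $L(s,f\otimes f)$. Its kernel is the Hankel transform of a Jacobi polynomial, so that the dependence on $k$ can be followed without loss.

The identity is of Motohashi type, and its mechanism is not new. The sequence of trace formula, Vorono\"i summation and additive reciprocity goes back to Conrey and Iwaniec \cite{CI} and X.~Li \cite{Li}. Formulae whose dual side is an integral of $L$-functions are due to Petrow \cite{Petrow}, Kwan \cite{Kwan}, Ganguly, Humphries, Lin and Nunes \cite{GHLN} and Yang \cite{Yang}, among others. Yang also gives a very general first moment bound, which in our setting has Lindel\"of strength only for a much smaller range of $k$. The appearance of $L(s,f\otimes f)$ is suggested by Nelson's spectral expansion of $|\theta|^2$ \cite{Nelson}. From Blomer and Khan \cite{BK} we borrow the use of complete Dirichlet series and the merging of the modulus with the second index of the $\GL(3)$ coefficient. As in \cite{HK}, the root number is inserted by a trace formula for two different cusps. What is new here is the form of the dual side, its analysis uniformly in $k$, and the consequences below.

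\section{Statement of results}

Throughout, $f$ is a Hecke cusp form of even weight $k\ge12$ for $\mathrm{SL}(2,\BZ)$, $F=\Sym^2f$ has Fourier coefficients $A(m,n)$, and $P$ is prime. We let $N\in\{1,P\}$ and let $\ell$ be a positive integer prime to $P$. Write $H^\star_{2\kappa}(N)$ for the set of newforms of weight $2\kappa$ and level $N$, and $\omega_g=(4\pi)^{2\kappa-1}\langle g,g\rangle/\Gamma(2\kappa-1)$. The twisted first moment and its main term are
\[
\FF_N(\ell)=\sum_{g\in H^\star_{2\kappa}(N)}\omega_g^{-1}\lambda_g(\ell)L(\tfrac12,F\otimes g),\qquad
\TT(\ell)=\frac{L(1,F)}{\sqrt\ell}\sum_{ab=\ell}\frac{\mu(b)A(1,a)}{b}.
\]
For a function $K$ on $\BR$ define the dual series
\begin{equation}\label{defD}
\DD_N(\ell)=\frac{4\pi^2}{\sqrt\ell}\sum_{ab=\ell}\sum_{n\ne0}C_a(|n|)\frac{S(nN,1;b)}{b}K\Big(\frac{nN}{b^2}\Big),\qquad
C_a(n)=\sum_{dt=a}\sum_{m|n}A(tm,d).
\end{equation}
The numbers $C_1(n)$ are the coefficients of $\zeta(s)L(s,F)=L(s,f\otimes f)$. Let $\mathrm P_n^{(\alpha,\beta)}$ be the Jacobi polynomial.

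\begin{thm}\label{thm1}
Let $k>\kappa\ge2$. Put $K(\xi)=0$ for $\xi<0$ and
\begin{equation}\label{KA}
K(\xi)=\int_0^1v^{\kappa-1}\mathrm P^{(2\kappa-1,0)}_{k-\kappa-1}(1-2v)\,J_0\big(4\pi\sqrt{\xi(1-v)}\big)\,dv\qquad(\xi>0).
\end{equation}
Then
\begin{equation}\label{exact}
\FF_P(\ell)=\TT(\ell)+\DD_P(\ell)+O_{\eps,\kappa}\big(k^{1+\eps}\ell^\eps/P\big),
\end{equation}
and the error term vanishes if $H^\star_{2\kappa}(1)$ is empty. Moreover,
\begin{equation}\label{asymp}
\FF_P(\ell)=\TT(\ell)+O_{\eps,\kappa}\Big(\frac{(\ell k^2)^{1+\eps}}{P}\Big).
\end{equation}
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{HMQ} is the upper bound $(\ell^{-1/2}+L^{22/7}k^{13/7}P^{-4/7})(kP)^\eps$, under the assumptions $\ell\le16L^4$ and $L\le k^{-2/5}P^{3/20}$. Formula \eqref{asymp} needs neither assumption. Where they hold, its error term saves a factor of at least $k^{1/5}P^{3/10}$ over the second term of that bound.
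\end{rem}

\begin{thm}\label{thm2}
Let $k>\kappa\ge2$.

{\rm(1)} For $X\ge1$ we have
\[
\sum_{X<P\le2X}|\FF_P(1)-L(1,F)|^2\ll_{\eps,\kappa}\Big(1+\frac{k^4}{X^2}\Big)(kX)^\eps .
\]

{\rm(2)} There is a constant $C=C(\kappa)$ such that, for every $f$ of sufficiently large weight, some prime $P\in(Ck^4,2Ck^4]$ satisfies $|\FF_P(1)-L(1,F)|\gg_\kappa k^2/P$.
\end{thm}

Thus, for almost all $P$, the error is $O(P^{-1/2+\eps})$ when $k\le P^{1/2}$, and there is a power saving when $k\le P^{3/4-\delta}$. Part (2) shows that \eqref{asymp} is false with $k^{2-\delta}$ in place of $k^2$, or with $P^{1+\delta}$ in place of $P$.

To treat every prime when $k>P^{1/2}$, we enlarge the family. Let $\mathscr F_P$ be the set of all holomorphic and Maass newforms of level $P$ and trivial nebentypus. Let $t_g$ be the spectral parameter of a Maass form, and put $t_g=\kappa$ for a form of weight $2\kappa\ge2$.

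\begin{thm}\label{thm3}
Fix $B>0$. If $P\le k^B$ and $1\le U\le k^{9/10}$, then
\[
\sum_{g\in\mathscr F_P,\ |t_g|\le U}L(\tfrac12,F\otimes g)\ll_{\eps,B}\Big(PU^2+\frac{k^2}{U}\Big)k^\eps .
\]
\end{thm}

This theorem and an amplified version of it give the following bounds.

\begin{cor}\label{cor}
Fix $\kappa\ge1$. For all $k$ and $P$, and every $g\in\mathscr F_P$ with $|t_g|\le\kappa$,
\[
L(\tfrac12,\Sym^2f\otimes g)\ll_{\eps,\kappa}(kP)^\eps\begin{cases}
k^{5/14}P^{11/14},&\text{if } k\le P^{1/4},\\
k^{1/2}P^{3/4},&\text{if } P^{1/4}\le k\le P^{1/2},\\
k^{4/3}P^{1/3},&\text{if } k\ge P^{1/2}.\end{cases}
\]
This is subconvex for $P^{1/18+\delta}<k<P^{5/4-\delta}$.
\end{cor}

\begin{rem}
Leung's bound, which also allows a nebentypus, is
\[
P^\eps\big(k^{9/10}P^{31/40}+k^{7/6}P^{13/24}+kP^{2/3}+k^{89/72}P^{11/24}\big).
\]
For trivial nebentypus, Corollary \ref{cor} improves by a power on this bound and on that of \cite{HMQ}, throughout their ranges. At $k=P^{1/2}$ the exponents of $P$ in the convexity bound, Leung's bound and ours are $\frac54$, $\frac{49}{40}$ and $1$.
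\end{rem}

\begin{rem}
One expects $\FF_P(1)\ll(kP)^\eps$ for all $k$ and $P$. We do not prove this; it contains the Lindel\"of hypothesis in the weight aspect. By \eqref{exact}, passing $k=P^{1/2}$ for every prime requires cancellation in $\DD_P(1)$. We obtain such cancellation only on average over $P$.
\end{rem}

\section{Sketch of the argument in a simplified case}

This section is heuristic and is not used later. Take $\ell=1$. Instead of balancing the two sums in an approximate functional equation, we keep only the one that carries the root number and let it have infinite length. Petersson's formula gives roughly
\[
\sum_c\frac1{c\sqrt P}\sum_n\frac{A(1,n)}{\sqrt n}S(\overline P,n;c)J_{2\kappa-1}\Big(\frac{4\pi\sqrt n}{c\sqrt P}\Big).
\]
As in \cite{HMQ}, Vorono\"i summation turns this into
\[
\frac1{\sqrt P}\sum_c\sum_{n\asymp ck^2/P}\frac{A(1,n)}{\sqrt{cn}}e\Big(\frac{nP}{c}\Big).
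\]
The variable $c$ is now smooth, so we apply Poisson summation to it. The zero frequency is a multiple of $L(0,F)$ and gives the main term. The frequency $h$ has its stationary point at $c^2=nP/h$, which forces $nh\asymp k^4/P$ whatever the size of $c$. What remains is
\[
\frac1{\sqrt P}\sum_{n\asymp k^4/P}\frac{C_1(n)}{\sqrt n}e(\pm2\sqrt{nP})\ll\frac{k^{2+\eps}}P .
\]
Averaging over $|t_g|\le U$ shortens this sum by a factor $U^4$. Averaging over $P$, or over the twists in an amplifier, turns it into a bilinear form.

\section{Preliminaries}

Implied constants may depend on $\eps$ and $\kappa$, and $\eps$ may change from line to line. We write $\widetilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$ and $\widehat\phi(x)=\int_\BR\phi(v)e(-xv)dv$.

\subsection{Automorphic $L$-functions}
For $m,n\ge1$ we have $A(m,n)=A(n,m)\ll(mn)^\eps$ by Deligne's bound, and the Hecke relations give
\begin{equation}\label{hecke}
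\sum_{n\ge1}\frac{A(n,d)}{n^s}=L(s,F)\sum_{t|d}\frac{\mu(t)A(1,d/t)}{t^s}.
\end{equation}
\emph{We extend $A(m,n)$ to be odd in each variable.} The function $L(s,F)$ is entire, $L(1,F)\ll k^\eps$, and
\[
L(s,F)=2(2\pi)^{s-1}\Gamma(1-s)\cos\Big(\frac{\pi s}2\Big)\gamma_k(s)L(1-s,F),\qquad
\gamma_k(s)=(2\pi)^{2s-1}\frac{\Gamma(k-s)}{\Gamma(k-1+s)}.
\]
In particular,
\begin{equation}\label{L0}
2\pi^2L(0,F)=(k-1)L(1,F).
\end{equation}

Let $\mathscr F_1$ consist of the Hecke cusp forms of level one and the Eisenstein series $E(z,\frac12+it)$. For $g\in\mathscr F_N$ let $\eta_g$ be the Fricke eigenvalue, which is $1$ if $N=1$. If $g$ is not holomorphic, let $\epsilon_g$ be its parity. We use the standard bounds $|\Im t_g|\le\frac14$ and, for the Satake parameters, $|\alpha_g(p)|\le p^{1/4}$. The function
\[
L(s,F\otimes g)=\sum_{\substack{m,n\ge1\\(m,N)=1}}\frac{A(m,n)\lambda_g(n)}{(m^2n)^s}
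\]
is entire. Its root number is $\eps_\infty(g)\eta_g$. For $g$ of weight $2\kappa$ one has $\eps_\infty(g)=(-1)^{\kappa+1}$ if $\kappa<k$, and $(-1)^\kappa$ otherwise \cite[\S4.2]{HMQ}. For the remaining $g$ one has $\eps_\infty(g)=i^{2(2k-1)}(-\epsilon_g)=\epsilon_g$, because the archimedean parameter of $F$ is the sum of the sign character and the parameter of the discrete series of weight $2k-1$. Hence
\begin{equation}\label{root}
\eta_gL(\tfrac12,F\otimes g)=\eps_\infty(g)L(\tfrac12,F\otimes g).
\end{equation}
Lapid's non-negativity theorem \cite{Lapid} and the convexity bound give
\begin{equation}\label{convex}
0\le L(\tfrac12,F\otimes g)\ll(kN^{3/4})^{1+\eps}(1+|t_g|)^2.
\end{equation}
For an Eisenstein series the central value is $|L(\frac12+it,F)|^2$.

\subsection{Trace formulae}
We use the formulae of Petersson and Kuznetsov for the cusps $\infty$ and $0$ of $\Gamma_0(N)$; see \cite[Theorem 1 and \S4]{DI} and \cite[Appendix A]{HK}. Their geometric side is
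\[
\mathscr G_N(\ell,n;\Phi)=\sum_{(c,N)=1}\frac{S(\ell\overline N,n;c)}{c\sqrt N}\Phi\Big(\frac{4\pi\sqrt{\ell|n|}}{c\sqrt N}\Big).
\]
Let $W$ be the Fricke involution of level $P$. A cusp form $g\in\mathscr F_1$ gives two orthogonal oldforms $g\pm g|W$. They have Fricke eigenvalues $\pm1$, coefficients $\lambda_g(n)\pm\sqrt P\lambda_g(n/P)$, and squared norms $2(P+1)(1\pm\rho_g)$ times that of $g$ at level one. Here $\rho_g=\lambda_g(P)\sqrt P/(P+1)$; see \cite[\S2]{ILS}. The same description applies to the Eisenstein series, since $E_\infty\pm E_0=(E(Pz,s)\pm E(z,s))/(P^s\pm1)$. The old space of $g$ therefore contributes $\lambda_g(\ell)\lambda^\flat_g(n)$, where
\[
\lambda_g^\flat(n)=\frac{\sqrt P\lambda_g(n/P)-\rho_g\lambda_g(n)}{(P+1)(1-\rho_g^2)}.
\]
When $N=1$ we put $\lambda_g^\flat=0$. Comparing Euler products, we find
\begin{equation}\label{old}
\sum_{\substack{m,n\ge1\\(m,N)=1}}\frac{A(m,n)\lambda^\flat_g(n)}{(m^2n)^s}=\mathcal E_g(s)L(s,F\otimes g),\qquad \mathcal E_g(\tfrac12)\ll\frac1P.
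\end{equation}
Indeed, for $N=P$ we have $\mathcal E_g(s)=L_P(s,F\otimes g)^{-1}\sum_{j\ge0}A(1,P^j)\lambda_g^\flat(P^j)P^{-js}$, which is holomorphic for $\Re s>\frac14$.

For $n\ge1$, Petersson's formula reads
\begin{multline}\label{pet}
\sum_{g\in H^\star_{2\kappa}(N)}\frac{\eta_g\lambda_g(\ell)\lambda_g(n)}{\omega_g}+\sum_{g\in H^\star_{2\kappa}(1)}\frac{\lambda_g(\ell)\lambda^\flat_g(n)}{\omega_g}\\
=\delta_{N=1}\delta_{\ell=n}+2\pi(-1)^\kappa\mathscr G_N(\ell,n;J_{2\kappa-1}).
\end{multline}
Let $\Phi\in C^3[0,\infty)$ satisfy $\Phi(0)=\Phi'(0)=0$ and decay rapidly together with its derivatives. Kuznetsov's formula reads
\begin{equation}\label{kuz}
\mathscr G_N(\ell,\pm n;\Phi)=\sumh_{g\in\mathscr F_N}\Phi^\pm(g)\eta_g\lambda_g(\ell)\lambda_g(n)+\sumh_{g\in\mathscr F_1}\Phi^\pm(g)\lambda_g(\ell)\lambda_g^\flat(n).
\end{equation}
Here $\sum^h$ denotes a positive measure. It gives a cusp form of level $N$ a mass $\asymp1/(NL(1,\Sym^2g))$, which is $N^{-1}(N(2+|t_g|))^{o(1)}$, and on the Eisenstein series it is a constant times $|\zeta(1+2it)|^{-2}dt$. Further, $\Phi^\pm(g)=\int_0^\infty\mathcal J_g^\pm(x)\Phi(x)dx/x$. In weight $2\kappa$ the kernels are $\mathcal J^+_g=(-1)^\kappa J_{2\kappa-1}$ and $\mathcal J_g^-=0$. Otherwise, with $t=t_g$,
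\[
\mathcal J_g^+=\frac{i(J_{2it}-J_{-2it})}{2\sinh\pi t},\qquad \mathcal J_g^-=\frac{2\epsilon_g}{\pi}\cosh(\pi t)K_{2it}.
\]

\subsection{Test functions}
Let $u$ lie in the strip $\Omega=\{0\le\Re u<1\}$. We treat two cases together.
\begin{itemize}
\item[(A)] $\psi_u(y)=y^{-1/2-u}J_{2\kappa-1}(4\pi\sqrt y)$ for $y>0$ and $\psi_u(y)=0$ for $y<0$, where $k>\kappa\ge2$.
\item[(B)] $\psi_u(y)=\exp(-(2\pi/U)^4y^2)$ for all $u$, where $1\le U\le k^{9/10}$. We put $T=k^2/U^2$.
\end{itemize}
Define $\phi_u$ on each half-line by $\widetilde\phi_u=\gamma_k\widetilde\psi_u$, and write $\phi=\phi_0$.

In case (A), $\phi_u$ vanishes for $v<0$, and for $v>0$ it is the inverse Mellin transform, on the line $\Re s=0$, of
\begin{equation}\label{mellinA}
\widetilde\phi_u(s)=(2\pi)^{2u}\frac{\Gamma(\kappa-1+s-u)\Gamma(k-s)}{\Gamma(\kappa+1-s+u)\Gamma(k-1+s)}.
\end{equation}
This is a Weber--Schafheitlin integral \cite[\S13.4]{Watson}. Summing residues shows that $\phi_u(v)$ is $v^{\kappa-1-u}$ times a convergent power series in $v$ for $0<v<1$, and $v^{-k}$ times a convergent power series in $1/v$ for $v>1$. At $u=0$ the function \eqref{mellinA} is rational, and
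\begin{equation}\label{jacobi}
\phi(v)=v^{\kappa-1}\mathrm P^{(2\kappa-1,0)}_{k-\kappa-1}(1-2v)\,\mathbf 1_{(0,1)}(v),\qquad\int_0^1\phi=\frac1{k-1},\qquad\phi(1^-)=(-1)^{\kappa+1}.
\end{equation}

In case (B), $\phi$ is even and $4\pi\widetilde\phi(s)=\Gamma(s/2)U^{2s}\Gamma(k-s)/\Gamma(k-1+s)$ for $0<\Re s<k$. The last quotient is $O((k+|s|)^{1-2\Re s})$ for fixed $\Re s\le10$. Move the contour to $\Re s=10$ if $T|v|\ge1$. Otherwise move it far to the left; the poles at $s=0,-2,\dots$ then give a polynomial in $v$. It follows that $\phi$ is smooth and
\begin{equation}\label{phiB}
\phi^{(j)}(v)\ll_jkT^j(1+T|v|)^{-10-j}.
\end{equation}

The next lemma is qualitative, and its constants may depend on $k$ and $U$.

\begin{lem}\label{lemG}
The function $G_u(y)=e(y)\widehat\phi_u(y)$ lies in $C^2(\BR)$. For $\pm y\ge1$,
\[
G_u(y)=e(y)\sigma_u(y)+y^{-1}|y|^{-2u}\Pi_u^\pm(1/y),\qquad\sigma_u^{(j)}(y)\ll|y|^{\Re u-2-j}\quad(0\le j\le2),
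\]
where $\Pi^\pm_u$ are polynomials of bounded degree. These objects are continuous in $u\in\Omega$ and holomorphic in its interior, and the bounds are locally uniform. We have $\Pi_0^\pm(0)=\nu/(2\pi i)$, with $\nu=(-1)^\kappa$ in case {\rm(A)} and $\nu=0$ in case {\rm(B)}.
\end{lem}

\begin{proof}
In case (B) take $\Pi_u^\pm=0$ and use \eqref{phiB}. In case (A), split $\phi_u$ smoothly into pieces supported in $[0,\frac23]$, $[\frac12,2]$ and $[\frac32,\infty)$. The first is $v^{\kappa-1-u}$ times a smooth function, so the $j$-th derivative of its Fourier transform is $O(|y|^{\Re u-\kappa-j})$. The Fourier transform of the third is $C^2$ and decays rapidly with its derivatives.

If $\chi$ is the cutoff of the middle piece, that piece contributes to $G_u(y)$ the smooth function
\[
\frac1{2\pi}\int_\BR\widetilde\phi_u(it)\int\chi(v)v^{-it}e(y(1-v))\,dv\,dt.
\]
By Stirling's formula, $\widetilde\phi_u(it)$ has asymptotic expansions in the powers $|t|^{-1-2u-j}$, $j\ge0$, as $t\to\pm\infty$. The inner integral decays rapidly in $|t|+|y|$ unless $t=-2\pi yr$ with $r\asymp1$. The phase is then $2\pi y(1-v+r\log v)$. Its only critical point is $v=r=1$, which is non-degenerate and has critical value $0$. Stationary phase gives expansions in the powers $|y|^{-1-2u-j}$ as $y\to\pm\infty$. They may be differentiated, since differentiation only multiplies $\chi$ by $2\pi i(1-v)$. We put the first five terms into $\Pi_u^\pm$ and the remainder into $\sigma_u$. Finally, integration by parts in \eqref{jacobi} gives $yG_0(y)\to-\phi(1^-)/(2\pi i)$ as $|y|\to\infty$.
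\end{proof}

\subsection{Vorono\"i formula}
Let $c,m\ge1$ and $(a,c)=1$. The series $\sum_{n\ge1}A(m,n)e(n\overline a/c)n^{-s}$ continues to an entire function of polynomial growth in vertical strips. The Vorono\"i formula \cite[Theorem 1.18]{MS}, in its Dirichlet series form and with our sign convention, says that for $\Re s<0$ this function equals
\begin{equation}\label{vorD}
\frac{i\gamma_k(s)\Gamma(1-s)}{c^2m}\sum_{d|cm}d\sum_{n\ne0}A(n,d)S\Big(ma,-n;\frac{cm}d\Big)\Big(\frac{2\pi id^2n}{c^3m}\Big)^{s-1}.
\end{equation}

\begin{lem}\label{lemV}
In both cases, for $\frac34<\Re u<1$ and $\beta>0$,
\[
\sum_{n\ne0}A(m,n)e\Big(\frac{n\overline a}c\Big)\psi_u(\beta n)=\frac i{\beta c^2m}\sum_{d|cm}d\sum_{n\ne0}A(n,d)S\Big(ma,-n;\frac{cm}d\Big)\widehat\phi_u\Big(\frac{d^2n}{\beta c^3m}\Big).
\]
\end{lem}

\begin{proof}
Apply Mellin inversion on $\Re s=1+\eps$, move to $\Re s=-\eps$, and insert \eqref{vorD}. The resulting integrals are values of $\widehat\phi_u$, because $\int_0^\infty v^{-s}e^{-\delta v}e(-xv)dv\to\Gamma(1-s)(2\pi ix)^{s-1}$ as $\delta\to0^+$. In case (A), $\widetilde\psi_u$ is holomorphic in the strip crossed and is $O(|s|^{2\Re s-2-2\Re u})$. The Dirichlet series is $O(|s|^{3(1-\Re s)/2+2\eps})$ there, so everything converges absolutely. In case (B), the two half-lines together produce the factor
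\[
(2\pi ix)^{s-1}+(-2\pi ix)^{s-1}=2\sin(\pi s/2)|2\pi x|^{s-1},
\]
which cancels the pole of $\widetilde\psi_u$ at $s=0$.
\end{proof}

\subsection{Integral transforms}
Define, for $\xi>0$,
\begin{equation}\label{defK}
K(\pm\xi)=\pm\int_0^\infty\phi(1\mp w)J_0(4\pi\sqrt{\xi w})\,dw,\qquad K(0)=\tfrac12\big(K(0^+)+K(0^-)\big).
\end{equation}
In case (A) this is the kernel \eqref{KA}. We write $z=4\pi\sqrt{|\xi|}$. Recall that
\begin{equation}\label{J0}
J_0(x)=e^{ix}W_+(x)+e^{-ix}W_-(x),\qquad x^jW_\pm^{(j)}(x)\ll_jx^{-1/2}.
\end{equation}
This holds for all $x>0$, as the Hankel functions of order zero have only a logarithmic singularity.

\subsubsection{Case {\rm(A)}}
Expand \eqref{jacobi} in powers of $v$ and use Sonine's integral $\int_0^1v^{j-1}J_0(z\sqrt{1-v})dv=\Gamma(j)(2/z)^jJ_j(z)$. For $\xi>0$ we obtain
\begin{equation}\label{sonine}
K(\xi)=\binom{k+\kappa-2}{2\kappa-1}\sum_{j=0}^{k-\kappa-1}\frac{(\kappa+1-k)_j(k+\kappa-1)_j}{(2\kappa)_j\,j!}\Gamma(\kappa+j)\Big(\frac2z\Big)^{\kappa+j}J_{\kappa+j}(z).
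\end{equation}
Since $\kappa\ge2$, the function $K$ is integrable and of bounded variation. For bounds uniform in $k$, fix a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$.

\begin{lem}\label{lemKA}
In case {\rm(A)} we have $K(\xi)\ll(kz)^{-1/2}$. Let $Z\ge Ck^{1+\eps}$ with $C$ sufficiently large, and put $V=Z^\eps(k^2/Z^2+1/Z)$, so that $V\le\frac14$. For $\xi>0$ with $z\asymp Z$,
\begin{gather}
K(\xi)=\int_0^{2V}\phi(v)\chi(v/V)J_0(z\sqrt{1-v})\,dv+O(Z^{-100}),\label{local}\\
\int_0^{2V}|\phi(v)|\,dv\ll k^{O(\eps)}Z^{-1/2}(1+Z/k^2)^{-4/3}.\label{L1}
\end{gather}
Consequently, for all $\xi>0$,
\begin{equation}\label{KAbound}
K(\xi)\ll k^\eps\xi^{-1/2}(1+\xi/k^4)^{-2/3}.
\end{equation}
\end{lem}

\begin{proof}
For fixed $\alpha,\beta\ge0$ and $0<\theta\le\pi/2$ one has $\mathrm P_n^{(\alpha,\beta)}(\cos\theta)\ll\min(n^\alpha,n^{-1/2}\theta^{-\alpha-1/2})$ \cite[Theorem 7.32.2]{Szego}. Applying this at both ends of the interval gives
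\[
\phi(v)\ll\min\big(k^{2\kappa-1}v^{\kappa-1},\ k^{-1/2}v^{-3/4}(1-v)^{-1/4}\big).
\]
The first claim follows from $J_0(x)\ll x^{-1/2}$. The integral in \eqref{L1} is $\ll\min(k^{2\kappa-1}V^\kappa,k^{-1/2}V^{1/4})$. Using the second term for $Z\le k^2$ and the first for $Z>k^2$ proves \eqref{L1}.

In polar coordinates, the error in \eqref{local} is seen to equal
\[
\frac1\pi\iint_{x_1^2+x_2^2<1}\phi(v)\big(1-\chi(v/V)\big)e^{izx_1}dx_1dx_2,\qquad v=1-x_1^2-x_2^2.
\]
For fixed $x_2$, $\phi(v)$ is a polynomial in $x_1$ of degree less than $2k$, and it is $O(k^{2\kappa-1})$ on $[-a,a]$, where $a^2=1-x_2^2$. Bernstein's inequality says that $|p'(x)|\le\deg(p)(a^2-x^2)^{-1/2}\max_{[-a,a]}|p|$ for any polynomial $p$. Applying it on $j$ nested intervals gives $\partial_{x_1}^j\phi(v)\ll_jk^{2\kappa-1}(k/\sqrt v)^j$. Each integration by parts in $x_1$ therefore gains a factor $(kV^{-1/2}+V^{-1})/Z\ll Z^{-\eps/2}$. This proves \eqref{local}. Finally, \eqref{KAbound} follows from the first claim when $z\le Ck^{1+\eps}$, and from \eqref{local} and \eqref{L1} otherwise.
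\end{proof}

\subsubsection{Case {\rm(B)}}
By \eqref{phiB} we have $K(0)\ll k/T=U^2/k$.

\begin{lem}\label{lemKB}
In case {\rm(B)}, $K$ is integrable and of bounded variation. For $\xi\ne0$,
\[
K(\xi)=\mathbf 1_{\xi>0}\sum_\pm e(\pm2\sqrt\xi)B_\pm(\xi)+O\big(kT^{-10}(1+|\xi|)^{-2}\big),
\]
where $\xi^jB_\pm^{(j)}(\xi)\ll kT^{-1}z^{-1/2}(1+z/T)^{-3}$ for $0\le j\le2$.
\end{lem}

\begin{proof}
As a function of $z$, $\pm\pi K(\pm\xi)$ is the Fourier transform of the smooth radial function $\phi(1\mp|x|^2)$ on $\BR^2$. With \eqref{phiB} this gives the first assertion. In the same way, $\phi(v)(1-\chi(4v))$ contributes the stated error term, since its $j$-th derivative is $O(kT^{-10}(1+|v|)^{-10-j})$. By \eqref{J0}, the rest has the stated form, with
\[
B_\pm(\xi)=\int\phi(v)\chi(4v)e^{\pm iz(\sqrt{1-v}-1)}W_\pm(z\sqrt{1-v})\,dv\ll kT^{-1}z^{-1/2}.
\]
Each application of $\xi\,d/d\xi$ costs a factor $1+z|v|\le(1+z/T)(1+T|v|)$, and each integration by parts in $v$ gains a factor $T/z$.
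\end{proof}

In both cases we have, for $Y>0$ and real $x$,
\begin{equation}\label{fourier}
x^{-1}G_0(Y/x)=2\pi i\int_\BR K(Y\xi)e(-x\xi)\,d\xi .
\end{equation}
At $x=0$ the left side means its limit $\nu/(2\pi iY)$. To see this, write $G_0(y)=\int\phi(1-w)e(yw)dw$. For $w>0$ and $\Im x<0$, the Laplace transform of $J_0$ gives
\[
x^{-1}e(Yw/x)=2\pi i\int_0^\infty J_0(4\pi\sqrt{Yw\xi})e(-x\xi)\,d\xi.
\]
Integrate over $w>0$ and let $x$ tend to the real axis. The range $w<0$ is treated by changing $x$ to $-x$.

\subsubsection{Spectral weights}
In case (B) put $\Phi_u(x)=(x/4\pi)^{1+2u}e^{-(x/2U)^4}$ and
\[
H(g)=4\pi\eps_\infty(g)\big(\Phi_0^-(g)-\Phi_0^+(g)\big).
\]

\begin{lem}\label{lemH}
The transforms $\Phi_u^\pm(g)$ are holomorphic for $\Re u>-\frac1{10}$ and decay rapidly in $t_g$, locally uniformly in $u$. If $U$ is sufficiently large, then $H(g)\gg1$ for $|t_g|\le U$, and $H(g)\ge-O_A((U+|t_g|)^{-A})$ for all $g$ and all $A>0$.
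\end{lem}

\begin{proof}
Write $t=t_g$ and $\Gamma_t(s)=\pi^{-1}\Gamma(\frac12-s+it)\Gamma(\frac12-s-it)$. By the Mellin transforms of the Bessel functions, $H(g)=I_1$ for holomorphic $g$ with $t<k$, $H(g)=-I_1$ for the other holomorphic $g$, and $H(g)=I_2-\epsilon_gI_3$ otherwise. Here
\begin{gather*}
I_j=\frac1{4\pi i}\int_{(1/8)}\Gamma(s/2)U^{2s}\Xi_j(s)\,ds,\\
\Xi_1(s)=\frac{\Gamma(t-s)}{\Gamma(t+s)},\qquad\Xi_2(s)=\cosh(\pi t)\Gamma_t(s),\qquad\Xi_3(s)=\sin(\pi s)\Gamma_t(s).
\end{gather*}
The integrand of $I_3$ has no poles to the left of the contour, so $I_3\ll_AU^{-A}e^{-|t|/2}$.

Let $j\in\{1,2\}$. If $|t|\le U^{1/2}$, moving to $\Re s=-1$ gives $I_j=1+O(1/U)$. Suppose that $|t|>U^{1/2}$, so that we may take $t>0$. The range $|s|>t^{1/10}$ is negligible. In the remaining range, Stirling's formula gives an asymptotic expansion $\Xi_j(s)\sim t^{-2s}(1+\sum_{r\ge1}p_r(s)t^{-r})$ with polynomials $p_r$. Hence
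\[
I_j=e^{-(t/U)^4}\Big(1+\sum_{1\le r\le A}q_r(t/U)t^{-r}\Big)+O_A(t^{-A})
\]
with polynomials $q_r$. The bracket is $1+o(1)$ for $t\le U\log U$, and the whole expression is $O_A(t^{-A})$ for larger $t$. Since $U\log U<k$, this proves the claims about $H$. For general $u$, $\Xi_j(s)$ is replaced by $(2\pi)^{-2u}\Xi_j(s-u)$, and the same estimates give rapid decay.
\end{proof}

\subsection{Exponential sums}

\begin{lem}\label{lemLS}
For $1\le\beta\le2$, $X,Y\ge\frac12$ and complex numbers $a_n$,
\[
\sum_{X<r\le2X}\Big|\sum_{Y<n\le2Y}a_ne(\beta\sqrt{nr})\Big|^2\ll(X+Y)\log(2+XY)\sum_n|a_n|^2.
\]
\end{lem}

\begin{proof}
By symmetry and duality it suffices to bound the norm of the matrix with entries $\sum_ne(\beta\sqrt n(\sqrt r-\sqrt{r'}))$ when $Y\ge X$. For $r\ne r'$ the derivative of the phase is monotone, less than $\frac12$ in absolute value, and of size $|r-r'|/\sqrt{XY}$. By the Kusmin--Landau inequality the entry is $O(\sqrt{XY}/|r-r'|)$. Now apply Schur's test.
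\end{proof}

\begin{lem}\label{lemKl}
Let $p$ be an odd prime, $p\nmid\alpha\alpha'$ and $r\ge1$. Then
\[
\frac1{p^r}\sum_{n\bmod p^r}S(n,\alpha;p^r)S(n,\alpha';p^r)e\Big(\frac{hn}{p^r}\Big)\ll(h,p^r)\cdot\begin{cases}p^{1/2},&r=1,\\p^{\lceil r/2\rceil},&r\ge2.\end{cases}
\]
If one of the Kloosterman sums is omitted, the expression has modulus at most $1$ and vanishes for $p|h$.
\end{lem}

\begin{proof}
The last assertion follows by opening the Kloosterman sum. Opening both sums gives
\[
\sum_{\substack{y\bmod p^r\\p\nmid y(1+hy)}}e\Big(\frac{\alpha y-\alpha'y\overline{(1+hy)}}{p^r}\Big).
\]
For $r=1$, use the trivial bound if $p|h$. If $p\nmid h$, take $1+hy$ as the variable and use Weil's bound. For $r\ge2$, put $j=\lfloor r/2\rfloor$ and $y=y_0+p^{r-j}y_1$. The sum over $y_1\bmod p^j$ vanishes unless $\alpha(1+hy_0)^2\equiv\alpha'\pmod{p^j}$. This congruence has at most $2p^{r-2j}(h,p^j)$ solutions $y_0\bmod p^{r-j}$.
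\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{A Dirichlet series of Kloosterman sums}
In either case, define
\begin{equation}\label{defZ}
Z_N(u)=\frac1{\sqrt N}\Big(\frac\ell N\Big)^{\frac12+u}\sum_{\substack{c,m\ge1\\(cm,N)=1}}\frac1{c(cm)^{1+2u}}\sum_{n\ne0}A(m,n)S(\ell\overline N,n;c)\psi_u\Big(\frac{\ell n}{c^2N}\Big).
\end{equation}
By Weil's bound, this converges absolutely for $\frac34<\Re u<1$ in case (A), and for $\Re u>\frac34$ in case (B). There we have
\begin{equation}\label{ZG}
Z_N(u)=\sum_{\substack{m\ge1\\(m,N)=1}}\sum_{n\ne0}\frac{A(m,n)}{(m^2|n|)^{1/2+u}}\mathscr G_N(\ell,n;\Phi).
\end{equation}
In case (A), $\Phi=J_{2\kappa-1}$ and only $n>0$ occurs. In case (B), $\Phi=\Phi_u$.

\begin{prop}\label{prop}
The function $Z_N$ extends continuously to $\Omega$ and holomorphically to its interior. With $K$ as in \eqref{defK} and $\mathfrak c=2(k-1)K(0)$,
\begin{align*}
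-2\pi Z_1(0)&=(\mathfrak c+\nu)\TT(\ell)+\DD_1(\ell),\\
-2\pi Z_P(0)&=\mathfrak c\TT(\ell)+\DD_P(\ell)-P^{-1}\big(\mathfrak c\TT(\ell)+\DD_1(\ell)\big).
\end{align*}
\end{prop}

The proof occupies the next three subsections. In them, implied constants may depend on $f$, $U$, $\ell$ and $P$, and are locally uniform in $u$.

\subsection{Application of Vorono\"i's formula}
Let $\frac34<\Re u<1$. Group the terms of \eqref{defZ} according to $q=cm$, open the Kloosterman sum, and apply Lemma \ref{lemV} with $\beta=\ell/(c^2N)$. We get
\[
Z_N(u)=\frac i{\sqrt\ell}\Big(\frac\ell N\Big)^u\sum_{\substack{q\ge1\\(q,N)=1}}\frac1{q^{2+2u}}\sum_{d|q}d\sum_{n\ne0}A(n,d)\,\widehat\phi_u\Big(\frac{d^2nN}{q\ell}\Big)\,\mathcal C,
\]
where
\[
\mathcal C=\sumx_{x\bmod q/d}e\Big(-\frac{n\overline x}{q/d}\Big)\sum_{c|q}\ \sumx_{a\bmod c}e\Big(\frac{a(\ell\overline N+dx)}c\Big).
\]
The double sum over $c$ and $a$ equals $q$ if $q\mid\ell+Ndx$, and is $0$ otherwise. This condition forces $d=(\ell,q)$. Write $\ell=d\ell'$ and replace $q$ by $dq$. Then $(q,\ell'N)=1$ and $x\equiv-\ell'\overline N\pmod q$, so that
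\[
\mathcal C=dq\,e\Big(\frac{nN\overline{\ell'}}q\Big)=dq\,e\Big(-\frac{nN\overline q}{\ell'}\Big)e\Big(\frac{nN}{q\ell'}\Big).
\]
Put
\[
\theta_n(q)=\mathbf 1_{(q,\ell'N)=1}\,e\Big(-\frac{nN\overline q}{\ell'}\Big),\qquad\Upsilon_u(x;Y)=x^{-1}|x|^{-2u}G_u(Y/x).
\]
Since $A(n,d)$ is odd in $n$, we may transfer the sign of $n$ to $q$. This gives
\begin{equation}\label{Z2}
Z_N(u)=\frac i{\sqrt\ell}\Big(\frac\ell N\Big)^u\sum_{d\ell'=\ell}d^{-2u}\sum_{n\ge1}A(n,d)\sum_{q\ne0}\theta_n(q)\Upsilon_u\Big(q;\frac{nN}{\ell'}\Big).
\end{equation}
The double sum converges absolutely, as $\Re u>\frac12$ and $G_u(y)\ll(1+|y|)^{\Re u-2}$.

\subsection{Analytic continuation}
From now on, sums over $q$ are taken symmetrically. Put
\[
I(u)=\int_0^\infty y^{2u-1}\big(G_u(y)-G_u(-y)\big)dy.
\]
By Lemma \ref{lemG} this improper integral converges locally uniformly in $\Omega$. The symmetric integral of $\Upsilon_u(x;Y)$ over $\BR$ is $I(u)Y^{-2u}$.

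\begin{lem}\label{lemEM}
Let $\theta$ be a function on $\BZ$ with period $M$ and mean $\langle\theta\rangle$. For $u\in\Omega$,
\[
\sum_{q\ne0}\theta(q)\Upsilon_u(q;Y)=\langle\theta\rangle I(u)Y^{-2u}+\beta_\theta(u)Y^{-1-2u}+R_\theta(u;Y),
\]
where
\[
\beta_\theta(u)=\sum_{a=1}^M\Big(\frac12-\frac aM\Big)\big(\theta(a)\Pi_u^+(0)+\theta(-a)\Pi_u^-(0)\big)
\]
and $R_\theta(u;Y)\ll_\theta(Y^{-10/9}+Y^{\Re u-2})\log Y$ for $Y\ge2$. Every term is continuous in $\Omega$ and holomorphic in its interior.
\end{lem}

\begin{proof}
We have $\Upsilon_u(q;Y)=G_u(0)q^{-1}|q|^{-2u}+O_Y(q^{-2})$, and $\theta(q)-\theta(-q)$ has mean zero. So the sum converges locally uniformly in $\Omega$, which gives the last assertion.

By Lemma \ref{lemG} we can write $G_u=G^{[1]}+G^{[2]}$ as follows. The function $G^{[1]}$ is $e(y)\sigma_u(y)$ times a smooth cutoff to $|y|\ge1$, and $G^{[2]}(y)=y^{-1}|y|^{-2u}\Pi_u^\pm(1/y)$ for $\pm y\ge2$. Split $\Upsilon_u$ accordingly.

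We have $\Upsilon^{[2]}(x;Y)=Y^{-1-2u}\Upsilon^{[2]}(x/Y;1)$. The function $\Upsilon^{[2]}(x;1)$ equals $\Pi_u^\pm(x)$ for $0<\pm x\le\frac12$, and its second derivative is integrable on each half-line. Apply the Euler--Maclaurin formula on each half-line and in each residue class. It shows that the sum for $\Upsilon^{[2]}$, less $\langle\theta\rangle$ times the integral, is $\beta_\theta(u)Y^{-1-2u}+O(Y^{-2})$.

Split $\Upsilon^{[1]}$ smoothly into dyadic ranges $|x|\asymp Q$ with $0<Q\ll Y$, and write $\sigma=\Re u$. Each piece is $e(Y/x)$ times a function whose $j$-th derivative is $O(\Delta Q^{-j})$ for $j\le2$, where $\Delta=Y^{\sigma-2}Q^{1-3\sigma}$. Note that $\Delta\le QY^{-2}$ for $Q\ge Y^{1/3}$.
\begin{itemize}
\item For $Q>Y^{5/9}$, Euler--Maclaurin bounds the difference between sum and integral by $\Delta Q(Y/Q^2)^2\le Q^{-2}$.
\item For $Y^{1/3}<Q\le Y^{5/9}$, van der Corput's second derivative test bounds the sum by $\Delta((Y/Q)^{1/2}+(Q^3/Y)^{1/2})\ll Y^{-10/9}$.
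\item For $1\ll Q\le Y^{1/3}$, the sum is trivially $\ll\Delta Q\ll Y^{\sigma-2}+Y^{-4/3}$.
\item For all $Q\le Y^{5/9}$, one integration by parts bounds the integral by $\Delta Q^2/Y=Y^{\sigma-3}Q^{3-3\sigma}$. These bounds add up to $O(Y^{-4/3})$.\qedhere
\end{itemize}
\end{proof}

Insert Lemma \ref{lemEM} into \eqref{Z2}. Since $\theta_n$ is periodic in $n$, the first two terms produce series $\sum_nA(n,d)\varrho(n)n^{-s}$ with $\varrho$ periodic, at $s=2u$ and $s=1+2u$. These are entire. The third term produces a series that converges absolutely and locally uniformly in $\Omega$. This gives the continuation of $Z_N$.

\subsection{Application of Poisson's formula}
We evaluate the three terms at $u=0$.

\subsubsection{The second term}
In $\beta_\theta(0)$ the terms $a$ and $M-a$ cancel, leaving $\beta_\theta(0)=-\theta(0)\nu/(2\pi i)$. We have $\theta_n(0)=0$ unless $N=\ell'=1$. By \eqref{hecke}, the contribution to $-2\pi Z_N(0)$ is $\delta_{N=1}\,\nu\,\TT(\ell)$.

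\subsubsection{The third term}
Note that $\beta_\theta(0)/Y=-\theta(0)\Upsilon_0(0;Y)$. Since $K$ is integrable and of bounded variation, Fourier inversion and Poisson summation apply to \eqref{fourier}. They give $I(0)=2\pi iK(0)$ and
\[
R_\theta(0;Y)=\sum_{q\in\BZ}\theta(q)\Upsilon_0(q;Y)-\langle\theta\rangle I(0)=\frac{2\pi i}M\sum_{h\ne0}K\Big(\frac{Yh}M\Big)\sum_{a\bmod M}\theta(a)e\Big(-\frac{ah}M\Big).
\]
First omit the condition $(q,N)=1$ from $\theta_n$, so that $M=\ell'$. The contribution to $-2\pi Z_N(0)$ is then
\[
\frac{4\pi^2}{\sqrt\ell}\sum_{d\ell'=\ell}\sum_{n\ge1}\sum_{h\ne0}A(n,d)\frac{S(nN,h;\ell')}{\ell'}K\Big(\frac{nhN}{\ell'^2}\Big).
\]
This converges absolutely by Lemmas \ref{lemKA} and \ref{lemKB}. It equals $\DD_N(\ell)$, by Selberg's identity
\[
S(nN,h;\ell')=\sum_{t|(n,h,\ell')}t\,S(nhN/t^2,1;\ell'/t).
\]
If $N=P$ we must subtract the terms $q=Pq'$. We have $\Upsilon_0(Pq';nP/\ell')=P^{-1}\Upsilon_0(q';n/\ell')$ and $P\overline q\equiv\overline{q'}\pmod{\ell'}$. So these terms give $P^{-1}\DD_1(\ell)$.

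\subsubsection{The first term}
With $\varphi$ denoting Euler's function,
\[
\langle\theta_n\rangle=\frac{\varphi(N)}N\frac{S(n,0;\ell')}{\ell'}=\frac{\varphi(N)}N\sum_{tb=\ell',\ t|n}\frac{\mu(b)}b.
\]
The contribution to $-2\pi Z_N(0)$ is therefore
\[
\frac{\varphi(N)}N\,\frac{4\pi^2K(0)}{\sqrt\ell}\sum_{ab=\ell}\frac{\mu(b)}b\sum_{dt=a}\ \sum_{n\ge1,\ t|n}\frac{A(n,d)}{n^s}\bigg|_{s=0}.
\]
The inner series is $L(s,F)$ times a product over $p|\ell$ of polynomials in $p^{-s}$. Removing the condition $t|n$ changes the polynomial at $p$ by a multiple of $L_p(s,F)^{-1}$. This vanishes at $s=0$, because $1$ is a Satake parameter of $F$. Hence the condition may be dropped. By \eqref{hecke}, the sum over $dt=a$ is then
\[
L(0,F)\sum_{d|a}\sum_{t|d}\mu(t)A(1,d/t)=L(0,F)A(1,a).
\]
By \eqref{L0}, the contribution is $\frac{\varphi(N)}N\mathfrak c\,\TT(\ell)$. This proves Proposition \ref{prop}.

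\subsection{Application of Petersson's formula}
Take case (A), where $\mathfrak c=1$ by \eqref{jacobi} and $\nu=(-1)^\kappa$. Insert \eqref{pet} into \eqref{ZG}, use \eqref{hecke} and \eqref{old}, and continue to $u=0$. After multiplying by $(-1)^{\kappa+1}$ and using \eqref{root}, we obtain
\begin{gather*}
\FF_1(\ell)=(-1)^{\kappa+1}\TT(\ell)-2\pi Z_1(0),\\
\FF_P(\ell)+\sum_{g\in H^\star_{2\kappa}(1)}\frac{\lambda_g(\ell)}{\omega_g}\mathcal E_g(\tfrac12)L(\tfrac12,F\otimes g)=-2\pi Z_P(0).
\end{gather*}
Proposition \ref{prop} now gives $\FF_1(\ell)=\TT(\ell)+\DD_1(\ell)$, and then the exact formula
\[
\FF_P(\ell)=\TT(\ell)+\DD_P(\ell)-\sum_{g\in H^\star_{2\kappa}(1)}\frac{\lambda_g(\ell)}{\omega_g}\Big(\frac1P+\mathcal E_g(\tfrac12)\Big)L(\tfrac12,F\otimes g).
\]
With \eqref{convex} and \eqref{old}, this proves \eqref{exact}.

\subsection{Final estimates}
Suppose that $|K(\xi)||\xi|^\eps\le K^*(|\xi|)$ with $K^*$ decreasing. We use $C_a(n)\ll(an)^\eps$ and Weil's bound, and compare the sum over $n$ with an integral. The terms of $\DD_N(\ell)$ with a given $b$ then contribute
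\begin{equation}\label{trivial}
\ll\frac{\ell^{O(\eps)}b^{3/2}}{N\sqrt\ell}\int_0^\infty K^*(\xi)\,d\xi .
\end{equation}
In case (A) the integral is $O(k^{2+O(\eps)})$ by \eqref{KAbound}. Since $b\le\ell$, we get $\DD_P(\ell)\ll(\ell k^2)^{1+\eps}/P$. This proves \eqref{asymp}, and Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}

We remain in case (A), where $\DD_P(1)=4\pi^2\sum_{n\ge1}C_1(n)K(nP)$.

\subsection{The mean square}
Let $\|\cdot\|$ be the $\ell^2$-norm over $X<P\le2X$. The error term in \eqref{exact} has norm $O(k^{1+\eps}X^{-1/2})$. This is acceptable, since $kX^{-1/2}\le1+k^2/X$. Split $\DD_P(1)$ into dyadic ranges $Y<n\le2Y$ and put $Z=\sqrt{XY}$.

If $Z\le Ck^{1+\eps}$, the first bound of Lemma \ref{lemKA} shows that the piece has norm
\[
\ll X^{1/2}Y^{1+\eps}(kZ)^{-1/2}\ll k^{1+O(\eps)}X^{-1/2}.
\]
For larger $Z$, insert \eqref{local} and \eqref{J0}, and separate $n$ from $P$ in $W_\pm$ by Mellin inversion. Apply Lemma \ref{lemLS} with $\beta=2\sqrt{1-v}$ for each $v$. By Minkowski's inequality and \eqref{L1}, the piece has norm
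\[
\ll\frac{Z^{O(\eps)}}Z\Big(1+\frac Z{k^2}\Big)^{-4/3}\big((X+Y)Y\big)^{1/2}\ll Z^{O(\eps)}\Big(1+\frac Z{k^2}\Big)^{-4/3}\Big(1+\frac ZX\Big).
\]
Summing over $Y$ gives $\|\DD_P(1)\|\ll(kX)^\eps(1+k^2/X)$. This proves (1).

\subsection{The lower bound}
In \eqref{sonine} we have $|(\kappa+1-k)_j(k+\kappa-1)_j|\le k^{2j}$, and $J_{\kappa+j}(z)\ll z^{-1/2}$ uniformly for $z\ge2k$. So for $z\ge k^2$ the terms $j\ge1$ contribute $O(k^{2\kappa+1}z^{-\kappa-3/2})$. Hence, for $P\ge k^4$,
\[
\DD_P(1)=\frac{c_k}{P^{\kappa/2+1/4}}\Big(\Sigma(P)+O\Big(\frac{k^2}{\sqrt P}\Big)\Big),\qquad\Sigma(P)=\sum_{n\ge1}\frac{C_1(n)}{n^{\kappa/2+1/4}}\cos(4\pi\sqrt{nP}-\vartheta),
\]
where $c_k\asymp k^{2\kappa-1}$ and $\vartheta=\pi(2\kappa+1)/4$. The series converges absolutely and uniformly in $f$, because $|C_1(n)|\le\tau_4(n)$ and $\kappa\ge2$.

By Vinogradov's theorem, $\sum_{p\le X}e(\alpha\sqrt p)=o(\pi(X))$ for every fixed real $\alpha\ne0$; see \cite[Chapter 13]{IK}. Thus the mean of $\Sigma(P)\cos(4\pi\sqrt P-\vartheta)$ over $X<P\le2X$ tends to $\frac12$ as $X\to\infty$, uniformly in $f$. Take $X=Ck^4$ with $C$ a large constant. Some prime in this range has $|\Sigma(P)|\ge\frac13$, and for it $|\DD_P(1)|\gg k^{-2}\asymp k^2/P$. The error in \eqref{exact} is $O(k^{-3+\eps})$, so (2) follows.

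\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}

By \eqref{convex}, the corollary holds when $k\le P^{1/18}$. So in both proofs we may assume that $P\le k^B$, with $B=18$ for the corollary. We may also assume that $k$ is large and that $U\ge k^\eps$. We work in case (B).

\subsection{Application of Kuznetsov's formula}
For large $\Re u$, insert \eqref{kuz} into \eqref{ZG}. The $L$-functions that arise are entire, including those attached to Eisenstein series. By Lemma \ref{lemH} the identity therefore continues to $u=0$ with no polar terms. Using \eqref{root}, we get
\[
\sumh_{g\in\mathscr F_N}H(g)\lambda_g(\ell)L(\tfrac12,F\otimes g)+\delta_{N=P}\sumh_{g\in\mathscr F_1}\mathcal E_g(\tfrac12)H(g)\lambda_g(\ell)L(\tfrac12,F\otimes g)=-4\pi Z_N(0).
\]
Let $\Amp_g$ be a real linear combination of Hecke eigenvalues at integers prime to $P$, with length and coefficients $k^{O(1)}$. Write $\Amp_g^2=\sum_\ell x(\ell)\lambda_g(\ell)$ by the Hecke relations, and sum the last identity against $x(\ell)$.

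By Lemma \ref{lemH}, \eqref{convex} and Weyl's law, we may replace $H$ by $|H|$ at a cost of $O(k^{-100})$. By non-negativity and \eqref{old}, the oldform term for $N=P$ is then at most $O(1/P)$ times the left side for $N=1$. Since $\mathfrak c\ll U^2$ and $\nu=0$, Proposition \ref{prop} gives
\begin{multline}\label{amp}
\sum_{g\in\mathscr F_P,\ |t_g|\le U}\Amp_g^2L(\tfrac12,F\otimes g)\\
\ll k^\eps\bigg(1+PU^2\sum_\ell\frac{|x(\ell)|}{\sqrt\ell}+\sum_{N\in\{1,P\}}N\Big|\sum_\ell x(\ell)\DD_N(\ell)\Big|\bigg).
\end{multline}

By Lemma \ref{lemKB}, the integral in \eqref{trivial} is $O(k^{1+\eps}T^{1/2})=O(k^{2+\eps}/U)$. Taking $\Amp_g=1$ proves Theorem \ref{thm3}. For $k\ge P^{1/2}$, the corollary follows from the choice $U=\kappa+(k^2/P)^{1/3}$.

\subsection{Amplified first moment average}
Now let $P^{1/18}\le k\le P^{1/2}$ and $U=k^\eps$, so that $T=k^{2-2\eps}$. Fix $g_0\in\mathscr F_P$ with $|t_{g_0}|\le\kappa$. We use a product of two amplifiers of the type introduced in \cite{DFI}. The moduli in \eqref{defD} then factor, and we can keep just one factor inside the Cauchy--Schwarz inequality. This is in the spirit of Heath-Brown's $q$-analogue of van der Corput's method; compare \cite{BM}.

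Let $100\le L_1,L_2\ll P^{1/7}$. For $p\ne P$, the relation $\lambda_{g_0}(p)^2-\lambda_{g_0}(p^2)=1$ shows that $|\lambda_{g_0}(p^j)|\ge\frac12$ for $j=1$ or $j=2$. So for $i=1,2$ there are $j_i\in\{1,2\}$ and a set $\mathscr P_i$ of $\gg L_i/\log L_i$ primes $p\in[L_i,2L_i]$ with $p\equiv(-1)^i\pmod4$ and $|\lambda_{g_0}(p^{j_i})|\ge\frac12$. The congruence makes the two sets disjoint. Put
\[
\Amp_g=\prod_{i=1}^2\sum_{p\in\mathscr P_i}\operatorname{sgn}\big(\lambda_{g_0}(p^{j_i})\big)\lambda_g(p^{j_i}),\qquad\text{so that}\quad\Amp_{g_0}\gg k^{-\eps}L_1L_2.
\]
Then $x(\ell_1\ell_2)=x_1(\ell_1)x_2(\ell_2)$. The support of $x_i$ consists of diagonal terms $\ell_i\in\{1,p^2,p^4\}$, of total weight $O(L_i)$, and of $O(L_i^2)$ off-diagonal terms $\ell_i=(pp')^{j_i}$ with $p\ne p'$, each of weight $\pm2$. In particular $\ell_i\ll L_i^4$ and $\sum_\ell|x(\ell)|\ell^{-1/2}\ll L_1L_2$. We shall prove that
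\begin{equation}\label{bilinear}
\sum_\ell x(\ell)\DD_N(\ell)\ll k^\eps(L_1L_2)^2\Big(\frac{k^2L_1^3L_2^4}N+\frac{k^{1/2}L_1^2L_2}{N^{1/2}}\Big).
\end{equation}

\subsection{Final estimates}
Applied to all terms, \eqref{trivial} gives $L_1$ times the first term of \eqref{bilinear}. It therefore suffices for the following three contributions.
\begin{itemize}
\item The diagonal $\ell_1$, whose total weight is smaller by a factor $L_1$.
\item The terms of \eqref{defD} with $(a,\ell_1)>1$, for which $b\le\ell/L_1$.
\item The error term in Lemma \ref{lemKB}, since $L_1kT^{-10}\ll1$.
\end{itemize}

For the remaining terms, fix $\ell_2$, a factorization $\ell_2=ab_2$, a sign $\pm$, and a dyadic range $X<n\le2X$ with $X\ge\frac12$. Put $\Lambda=L_1^{2j_1}$. Then $\ell_1\asymp\Lambda$, $b=b_2\ell_1$ and $z\asymp Z:=\sqrt{XN}/(b_2\Lambda)$. The coefficient $C_a(n)$ does not depend on $\ell_1$. By Lemma \ref{lemKB}, the sum over $n$ and $\ell_1$ is
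\begin{equation}\label{piece}
\ll\frac{(kX)^\eps}{\Lambda\sqrt{\ell_2b_2}}\,\frac k{T\sqrt Z}\Big(1+\frac ZT\Big)^{-3}\,\mathcal S,
\end{equation}
where
\[
\mathcal S=\sum_n\Big|\sum_{\ell_1}\frac{S(nN,1;b)}{\sqrt b}e\Big(\pm\frac{2\sqrt{nN}}b\Big)w_{\ell_1}(n)\Big|.
\]
Here $w_{\ell_1}$ is supported in $[X/2,3X]$ and $w_{\ell_1}^{(j)}\ll X^{-j}$ for $j\le2$.

Apply the Cauchy--Schwarz inequality in $n$ and open the square. The terms $\ell_1=\ell_1'$ contribute $O(L_1^2X)$. For $\ell_1\ne\ell_1'$, put $b'=b_2\ell_1'$ and $M=[b,b']\asymp b_2\Lambda^2/(\ell_1,\ell_1')$. By Poisson summation, the sum over $n$ is $(bb')^{-1/2}\sum_h\mathfrak C(h)\widehat w(h/M)$, where
\begin{gather*}
\mathfrak C(h)=\frac1M\sum_{n\bmod M}S(nN,1;b)S(nN,1;b')e\Big(\frac{hn}M\Big),\\
w(y)=w_{\ell_1}(y)\overline{w_{\ell_1'}(y)}\,e\Big(\pm2\sqrt{yN}\Big(\frac1b-\frac1{b'}\Big)\Big).
\end{gather*}
There are at most six primes dividing $M$. Each of them divides only one of $b$ and $b'$, or divides both to the same power $p^r$. Here $r\le4$, and $r=3$ occurs only when $\ell_2=p^4$. The Chinese remainder theorem and Lemma \ref{lemKl} give
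\[
\mathfrak C(0)=0,\qquad\mathfrak C(h)\ll\ell_2^{1/2}(\ell_1,\ell_1')^{1/2}(h,M).
\]
Let $Z'=1+\sqrt{XN}\,|1/b-1/b'|\ll1+Z$. The second derivative test gives $\widehat w(\xi)\ll X/\sqrt{Z'}$. If $X|\xi|$ exceeds a large multiple of $Z'$, two integrations by parts give $\widehat w(\xi)\ll X(X|\xi|)^{-2}$. Hence
\[
\sum_{h\ne0}(h,M)|\widehat w(h/M)|\ll M(1+Z)^{1/2},
\]
and each pair $\ell_1\ne\ell_1'$ contributes $O(\Lambda\ell_2^{1/2}(1+Z)^{1/2})$. We conclude that
\[
\mathcal S\ll L_1X+L_1^2X^{1/2}\Lambda^{1/2}\ell_2^{1/4}(1+Z)^{1/4}.
\]
Insert this and $X=(Zb_2\Lambda)^2/N$ into \eqref{piece}. The sum over dyadic $X$ is dominated by $Z\asymp T$. Since $b_2\le\ell_2$, it is
\[
\ll k^\eps\Big(\frac{L_1\Lambda\ell_2\,kT^{1/2}}N+\frac{L_1^2\Lambda^{1/2}\ell_2^{1/4}\,kT^{-1/4}}{N^{1/2}}\Big).
\]
As $\Lambda\le L_1^4$, $\ell_2\ll L_2^4$ and $\sum|x_2(\ell_2)|\ll L_2^2$, this proves \eqref{bilinear}.

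\subsection{Conclusion}
Keep only $g_0$ in \eqref{amp} and use \eqref{bilinear}. We obtain
\[
L(\tfrac12,F\otimes g_0)\ll k^\eps\Big(\frac P{L_1L_2}+k^2L_1^3L_2^4+(kP)^{1/2}L_1^2L_2\Big).
\]
For $k\le P^{1/4}$, take $L_1=100(k^3P)^{1/14}$ and $L_2=100(P/k^4)^{1/7}$. All three terms are then of size $k^{5/14}P^{11/14}$.

For $P^{1/4}\le k\le P^{1/2}$, take $L_1=100(P/k^2)^{1/4}$ and $L_2=100$. The first two terms are of size $k^{1/2}P^{3/4}$, and the third is of size $Pk^{-1/2}\le k^{1/2}P^{3/4}$. This completes the proof of Corollary \ref{cor}.

\end{document}
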